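\documentclass[onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Shadow of dyonic black holes and wormholes in Einstein-Maxwell-dilaton theory at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shadow of the massless charged wormhole of Einstein-Maxwell-dilaton (EMD) theory is known to be independent of its dilaton charge $\Sigma$. We show that this behavior is exceptional. We prove a comparison theorem for static, spherically symmetric, nonextremal dyons with arbitrary dilaton coupling $a$, for which no closed form is known in general. For the ordinary Maxwell field and every $a>0$, the shadow radius $b$ at fixed mass $M$ decreases with $q^2=P^2+Q^2$ and with $|PQ|$, and it increases with $a$ unless $|P|=|Q|$. At fixed $a$, $M$ and $q$, the radius is a strictly increasing function of $|\Sigma|$, so the shadow determines the dilaton charge. Sharp upper and lower bounds on $b$ follow. The wormhole belongs to the theory with a reversed Maxwell sign. There the shadow determines $|\Sigma|$ for all $0<a\le1$ and $M\ge0$, with the single exception $a=1$, $M=0$. Massless wormholes with a nonconstant dilaton have $b>2q$ for $a<1$, $b=2q$ for $a=1$, and $b<2q$ for $1<a\le\sqrt3$.
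\end{abstract}

\maketitle

\section{Introduction}

Wormholes entered general relativity as bridges between two copies of a black hole exterior. Einstein and Rosen \cite{ER} built a charged bridge of zero mass, at the price of reversing the sign of the electromagnetic energy. The traversable wormholes of Morris and Thorne \cite{MT} also require exotic matter. Gibbons and Rasheed \cite{GR} later studied massless black holes and wormholes in Einstein-Maxwell-dilaton (EMD) theory with reversed kinetic terms, and black holes of these theories were classified in \cite{CFR}. Goulart \cite{Goulart} found a massless dyonic bridge with electric charge $Q$, magnetic charge $P$, and a free dilaton charge $\Sigma$.

EMD theory contains a coupling constant $a$. Its singly charged black holes are explicit for every $a$ \cite{GM,GHS}. Dyons with $|P|\ne|Q|$ are known in closed form only for $a=0$, $1$ and $\sqrt3$ \cite{GM,Kallosh}. For other couplings they have been studied numerically or by series expansion \cite{PTW,Geng}.

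A compact object in front of a bright background casts a shadow \cite{Synge,PT}, and the Event Horizon Telescope has made its size a test of gravity \cite{Vagnozzi}. Amir, Banerjee and Maharaj \cite{ABM} showed that the shadow of Goulart's wormhole is a disk of radius $\sqrt{8PQ}$ for every $\Sigma$. They concluded that the dilaton charge cannot be read from it, although other lensing observables do depend on $\Sigma$ \cite{Lukmanova,Izmailov}.

Other work on EMD shadows also rests on explicit metrics. For singly charged black holes, the growth of the shadow with $a$ was observed in \cite{HF,BE}, and light paths in the theories with reversed signs were treated in \cite{AA,GS}. Photon spheres and shadows of dyons were studied at $a=1$ and $a=\sqrt3$ in \cite{CGP,JK} and, most recently, in \cite{IKMN,IT}. General inequalities bound the shadow by the mass or by the horizon radius \cite{LL,YL,Hod}, but they do not describe its dependence on the charges. We know of no earlier result on this dependence for dyons at general coupling.

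In this paper we determine that dependence without solving the field equations. We show that a larger dilaton charge gives a larger shadow at fixed mass and total charge, for every coupling of the ordinary theory. We then show that the result of \cite{ABM} marks a threshold in the theory with the reversed Maxwell sign.

The plan is as follows. Section~\ref{sol} describes the solutions and derives the estimates that we need. Section~\ref{photon} treats the photon motion. Section~\ref{shadow} proves the two theorems on the shadow, and Sec.~\ref{concl} discusses them. Newton's constant and the speed of light are set to one.

\section{Dyonic black holes and wormholes in EMD theory}
\label{sol}

We consider the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left(\mathcal R-2\partial_\mu\phi\,\partial^\mu\phi-\eps e^{-2a\phi}F_{\mu\nu}F^{\mu\nu}\right),\qquad a>0 .
\end{equation}
The ordinary theory has $\eps=+1$. Goulart's wormhole, written with a real dilaton, has $\eps=-1$ and $a=1$ \cite{Goulart}. We take
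\begin{equation}
ds^2=-f\,dt^2+\frac{d\rho^2}{f}+R^2d\Omega_2^2,\qquad
F=\frac{Qe^{2a\phi}}{R^2}\,dt\wedge d\rho+P\sin\theta\,d\theta\wedge d\varphi ,
\end{equation}
with $f\to1$ and $\phi\to0$ at infinity. We define
\begin{equation}
V=Q^2e^{2a\phi}+P^2e^{-2a\phi},\quad D=Q^2e^{2a\phi}-P^2e^{-2a\phi},\quad
q^2=P^2+Q^2,\quad V_*=2|PQ| ,
\end{equation}
so that $V^2-D^2=V_*^2$. With a subscript $\rho$ denoting a derivative, the field equations are
\begin{equation}\label{fe}
(fR^2)_{\rho\rho}=2,\qquad (R^2f_\rho)_\rho=\frac{2\eps V}{R^2},\qquad
(fR^2\phi_\rho)_\rho=\frac{\eps aD}{R^2},\qquad R_{\rho\rho}=-\phi_\rho^2R .
\end{equation}

Throughout, a \emph{solution} is an asymptotically flat exterior with $q>0$ and mass $M\ge0$, bounded by a regular nondegenerate horizon. Thus $f$ has a simple zero at which $R>0$ and $\phi$ are smooth. Two copies of an exterior, joined at the bifurcation sphere, form a wormhole in the sense of \cite{ER,Goulart,ABM}. Its throat is a horizon, and its shadow depends only on the exterior.

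After a shift of $\rho$, the first of Eqs.~(\ref{fe}) gives $fR^2=\Delta\equiv\rho^2-c^2$, with the horizon at $\rho=c>0$. We use the standard harmonic coordinate $\tau$ \cite{GM,FGK}, defined by $\rho=c\coth c\tau$. It increases inward, from $0$ at infinity to $\infty$ at the horizon. A prime denotes $d/d\tau=-\Delta\,d/d\rho$. With $p=-f'/2f$ and $\sigma=-\eps\phi'$, the remaining equations become
\begin{gather}
f'=-2pf,\quad p'=-\eps fV,\quad \sigma'=-afD,\quad V'=-2\eps a\sigma D,\quad D'=-2\eps a\sigma V,\label{sys}\\
p^2+\sigma^2-\eps fV=c^2 .\label{con}
\end{gather}
At the horizon $p=c$ and $\sigma=0$. At infinity $p=M$, $\sigma=\Sigma$ and $V=q^2$, so that
\begin{equation}\label{c2}
c^2=M^2+\Sigma^2-\eps q^2 .
\end{equation}
Since $p$ is monotonic, it is positive for $\tau>0$. Hence $f$ can serve as a radial coordinate.

In this coordinate, with $k=\sigma/f$, the equations read
\begin{equation}
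\frac{dp}{df}=\frac{\eps V}{2p},\qquad \frac{dV}{df}=\frac{\eps akD}{p},\qquad
\frac{dD}{df}=\frac{\eps akV}{p},\qquad k=\frac1f\int_0^f\frac{aD}{2p}\,df .
\end{equation}
Their integral form is a contraction on a small disk around $f=0$. The horizon values $(c,V_h,D_h)$ therefore fix a unique local solution, analytic in $f$, in $a$ and in these values. Rescaling the time and the unit of length removes $c$ and $V_h$. What remains is one \emph{trajectory} for each $a$ and each horizon value $u_h$ of the ratio $u=D/V$. By the duality $P\leftrightarrow Q$, $\phi\to-\phi$, we may assume $0\le u_h\le1$. The value $u_h=0$ gives the Reissner-Nordstr\"om (RN) metric with $|P|=|Q|$, and $u_h=1$ gives the singly charged solution.

Every solution is obtained by following a trajectory outward to a point with $p\ge0$ and normalizing $f=1$, $\phi=0$, $\tau=0$ there. At that point the function $m=p/\sqrt{fV}$ equals $M/q$. Equations~(\ref{sys}) give
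\begin{equation}\label{um}
u'=-2\eps a(1-u^2)\sigma,\qquad \frac{pm'}{m}=p^2+\eps aup\sigma-\eps fV .
\end{equation}

Now let $u_h>0$, so that $\sigma>0$ near the horizon, and define
\begin{equation}
A=\frac{afD}{2p\sigma},\qquad I(\tau)=\int_\tau^\infty fV\sigma\,d\tau .
\end{equation}
We have the identity
\begin{equation}\label{id1}
\tfrac12afD-p\sigma=\eps(a^2-1)I ,
\end{equation}
because both sides vanish at the horizon and both have derivative $\eps(1-a^2)fV\sigma$.

Consider first $\eps=+1$. Then $\sigma$, $u$, $p$ and $fV$ are positive and nondecreasing outward. Hence
\begin{equation}\label{sig}
\sigma=\int_\tau^\infty aufV\,d\tau\le au\,(p-c) .
\end{equation}
Together with (\ref{con}), this gives
\begin{equation}\label{Aplus}
2A\ge\frac{p^2-c^2+\sigma^2}{p(p-c)}\ge1+\frac cp+\frac{\sigma^2}{p^2}\qquad(\eps=+1).
\end{equation}
It also gives $pm'/m=c^2+\sigma(aup-\sigma)>0$.

In the outward direction $p\to\infty$. Otherwise $\sigma$ and $fV$ would stay bounded and the trajectory would extend to $\tau\to-\infty$, which contradicts $p'=-fV$ with $fV$ growing outward. For large $p$, the derivative $d\ln V/dp=2au\sigma/fV$ exceeds a positive multiple of $1/p$. So $V\to\infty$, $u\to1$ and $\sigma/p\to a$. Therefore $m$ takes each value in $((1+a^2)^{-1/2},\infty)$ exactly once. For $u_h=0$ the corresponding range is $(1,\infty)$.

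Consider next $\eps=-1$. Now $p$ decreases outward, and (\ref{con}) bounds $p$, $\sigma$ and $fV$. If $u_h<1$, then $p'\ge fV_*>0$, and $p$ reaches zero at a finite point. So there is a massless solution for every $a$ and every $u_h<1$. Differentiation and (\ref{id1}) verify a second identity,
\begin{equation}\label{id2}
\sigma\left(c^2-p^2-\tfrac13\sigma^2\right)-4pI=2(3-a^2)\int_\tau^\infty fVI\,d\tau .
\end{equation}
Let $a\le\sqrt3$. If $\sigma$, followed outward, had a first zero at a point with $p>0$, the left side would be negative there and the right side nonnegative. Hence
\begin{equation}\label{pos}
\sigma>0\ \text{ and }\ I>0\ \text{ wherever } p>0\qquad(\eps=-1,\ a\le\sqrt3).
\end{equation}
Equation~(\ref{id1}) then gives, wherever $p>0$,
\begin{equation}\label{Aminus}
A\ge1\qquad(\eps=-1,\ a\le1).
\end{equation}
In this range $D>0$ and $aup\sigma\le\frac12a^2u^2fV$, so again $m'>0$. The function $m$ takes each positive value exactly once. For $u_h=1$ this follows from $\sigma=a(c-p)$ and $fV=(c-p)[(1+a^2)p+(1-a^2)c]$.

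We call \emph{admissible} the solutions with $M>0$ and either $\eps=+1$ with any $a$, or $\eps=-1$ with $a\le1$. We have shown that $(a,u_h,M/q)$ are coordinates on them, up to scale and duality. For each sign of $\eps$, these coordinates range over a relatively open set.

\section{Photon motion around the dyons}
\label{photon}

A photon with energy $E$ and total angular momentum $L$ has squared radial velocity $E^2-L^2f/R^2$ in an affine parameter. Coming from infinity, it reaches the horizon exactly when $L/E<b$, where
\begin{equation}\label{b}
b^2=\min_{0<f<1}\frac{R(f)^2}{f}.
\end{equation}
The minimum exists because $R^2/f$ diverges at both ends. The shadow is thus a disk of radius $b$. Since $[\ln(R^2/f)]'=2(2p-\rho)$, photon spheres lie where the ratio $y=p/\rho$ equals $1/2$. We need two facts about the radial geometry: an integral formula for $R$, and an inequality for $y$.

Write $h=R^2$. The last of Eqs.~(\ref{fe}) reads $2hh_{\rho\rho}=h_\rho^2-4k^2$. Differentiating it, and using (\ref{id1}) for $k$, we find
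\begin{equation}\label{h3}
h\,h_{\rho\rho\rho}=-2(k^2)_\rho,\qquad k_\rho=\frac{2\eps(a^2-1)I}{f\Delta}.
\end{equation}
The expansion $\ln f=-2M\tau+\eps q^2\tau^2+O(\tau^3)$ gives $h-\Delta=2M(\rho+M)-\eps q^2+O(1/\rho)$. Three integrations from infinity then yield the exact formula
\begin{equation}\label{w}
R^2(1-f)=2M(\rho+M)-\eps q^2+\int_\rho^\infty\frac{(\tilde\rho-\rho)^2}{R(\tilde\rho)^2}\,\frac{d(k^2)}{d\tilde\rho}\,d\tilde\rho .
\end{equation}

For the inequality, take an admissible solution with $u_h>0$. Let a dot denote $d/dx$, where $x=-\ln f$, and put
\begin{equation}
n=\frac{\eps fV}{2p^2},\qquad \chi=\frac{c^2}{p^2},\qquad s=\frac\sigma p .
\end{equation}
The constraint (\ref{con}) becomes $2n=1+s^2-\chi$, and
\begin{equation}\label{dots}
\dot p=-np,\qquad \dot\sigma=-A\sigma,\qquad \dot y=\tfrac12(1-\chi y^2)-ny .
\end{equation}
The function $R(\rho)$ is concave with $R_\rho\to1$, so $R_\rho=R(\rho-p)/\Delta$ is positive. Hence $0<y<1$. We claim that
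\begin{equation}\label{Gam}
\Gamma\equiv A(1-y)-\dot y>0 .
\end{equation}

For $\eps=+1$ we write $2\Gamma=(1-y)(2A-1-\chi y)+s^2y$. This is positive by (\ref{Aplus}), since $\chi y=c^2/p\rho<c/p$.

For $\eps=-1$ we introduce $v=(\rho-p)/\sigma=h_\rho/2k>0$, in terms of which
\begin{equation}
\Gamma=\frac{\sigma\Delta}{2p\rho^2}\,(v-\rho v_\rho).
\end{equation}
Equations~(\ref{h3}) and (\ref{id1}) give
\begin{equation}
\frac{v_{\rho\rho}}{v}=\frac{2k_\rho^2}{k^2}-\frac{(hk_\rho)_\rho}{hk}
=\frac{2(1-a^2)fV}{\sigma^2\Delta^2}\left(2auI-\sigma^2\right).
\end{equation}
By (\ref{um}), $u$ is nondecreasing inward, so $\sigma^2=2\int_\tau^\infty aufV\sigma\,d\tau\ge2auI$. Thus $v$ is concave and $v-\rho v_\rho$ is nondecreasing in $\rho$. It is enough to check its sign at the horizon. There
\begin{equation}
ch_\rho=h+V,\qquad 2ck=aD,\qquad \frac{ck_\rho}{k}=\frac{(1-a^2)V}{2h},
\end{equation}
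which, with $2hh_{\rho\rho}=h_\rho^2-4k^2$, gives
\begin{equation}
1-\frac{cv_\rho}{v}=\frac{h^2+(1-a^2)hV-a^2V_*^2}{2h(h+V)} .
\end{equation}
The integral in (\ref{w}) is nonnegative by (\ref{pos}) and (\ref{h3}). At the horizon we therefore have $h>q^2\ge V_*$, and the numerator is positive. This proves (\ref{Gam}).

\section{Shadow of the dyons}
\label{shadow}

We now compare solutions of equal mass at equal values of $f$. Take a smooth one-parameter family of admissible solutions with fixed $M$ and $u_h>0$. Let $\delta$ be the derivative along the family at fixed $x$, and set
\begin{equation}
G=\delta(p^2),\qquad C=\delta(c^2),\qquad \kappa=\frac{\delta a}{a}-\frac{\delta(V_*^2)}{2D^2}.
\end{equation}
We shall show that $C>0$ and $\delta R>0$ whenever
\begin{equation}\label{hyp}
\kappa\ge0\ \text{ and }\ \eps\,\delta(q^2)\le0,\ \text{ and they are not both identically zero.}
\end{equation}

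\emph{The linearized equations.} With $\Pi=p^2$, Eqs.~(\ref{sys}) and (\ref{con}) read
\begin{equation}
\dot\Pi=-\eps fV,\qquad \sigma^2=c^2-\Pi-\dot\Pi,\qquad \ddot\Pi+\dot\Pi=\frac{afD\sigma}{p}.
\end{equation}
We vary the last equation, using the first two and $D^2=V^2-V_*^2$. The result is
\begin{equation}
\ddot G+(1+N+A)\dot G+A(1+s^2)G=AC+2A\sigma^2\kappa ,
\end{equation}
where $N=-\dot D/D=\eps a\sigma V/pD$. Since $\dot A/A=A+n-1-N$, the variable $H=G+\dot G/2A$ brings this to the form
\begin{equation}\label{GH}
\dot G=2A(H-G),\qquad \dot H=-nH-\tfrac12\chi G+\tfrac12C+\sigma^2\kappa .
\end{equation}
At infinity $G(0)=0$ and $H(0)=-\eps\,\delta(q^2)/2A(0)$.

The signs in this system are controlled by the weight
\begin{equation}
\lambda=2\quad(\eps=+1),\qquad \lambda=1+\frac{p^2-\sigma^2}{c^2}=\frac{2(1-n)}{\chi}\quad(\eps=-1).
\end{equation}
It is positive, and it satisfies
\begin{equation}\label{Lam}
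\Lambda\equiv\dot\lambda+2A(\lambda-1)-n\lambda-\tfrac12\chi\lambda^2\ge0 .
\end{equation}
Indeed, for $\eps=+1$ we have $\Lambda=2A-1-\chi-s^2$, which is nonnegative by (\ref{Aplus}) and $c<p$. For $\eps=-1$ we have $\Lambda=2(A-1)/\chi$, which is nonnegative by (\ref{Aminus}).

\emph{The sign of $C$.} Consider (\ref{GH}) with $C=\kappa=0$. Its coefficients are analytic in $f$, with $A=\chi=1$ and $n=0$ at $f=0$. This is a regular singular point with the double exponent $1$, so there is an analytic solution $(G_0,H_0)=(2,1)f+O(f^2)$. The combination $W_0=G_0-\lambda H_0$ is $O(f^2)$, and
\begin{equation}
\dot W_0=-\left(2A-\tfrac12\lambda\chi\right)W_0-\Lambda H_0,\qquad
\dot H_0=-\left(n+\tfrac12\lambda\chi\right)H_0-\tfrac12\chi W_0 .
\end{equation}
The integrating factor of the first equation grows like $1/f$. Integrating from the horizon, we find $W_0\ge0$ for as long as $H_0>0$. The second equation then prevents $H_0$ from vanishing in the outward direction. Hence
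\begin{equation}\label{G0}
H_0>0,\qquad G_0\ge\lambda H_0\qquad\text{for all }x\ge0 .
\end{equation}

The pair $(C-C\sigma^2/c^2,\,C)$ solves (\ref{GH}) with $\kappa=0$. We subtract it from $(G,H)$ and call the difference $(\tilde G,\tilde H)$. Because $G=C$ at $f=0$, this difference has the form $\mathrm{const}\times(2,1)f+O(f^2)$. The Wronskian $\Xi=\tilde GH_0-\tilde HG_0$ is therefore $O(f^3)$, while $\sigma^2$ vanishes exactly like $f^2$. Equations~(\ref{dots}) and (\ref{GH}) give
\begin{equation}
\frac{d}{dx}\frac{\Xi}{p\sigma^2}=-\frac{\kappa G_0}{p}.
\end{equation}
Integrating over the exterior, we obtain
\begin{equation}\label{C}
C\left[G_0-\Bigl(1-\frac{\Sigma^2}{c^2}\Bigr)H_0\right]_{x=0}
=H(0)\,G_0(0)+M\Sigma^2\int_0^\infty\frac{\kappa G_0}{p}\,dx .
\end{equation}
By (\ref{G0}), the bracket is at least $(1+\Sigma^2/c^2)H_0(0)$ for $\eps=+1$, and at least $(M^2/c^2)H_0(0)$ for $\eps=-1$. It is positive in both cases, so (\ref{hyp}) implies $C>0$.

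\emph{The sign of $\delta R$.} We have $R=f^{-1/2}c/\sinh c\tau$ and $\tau=\int_0^xdx/2p$. Hence
\begin{equation}
J\equiv2c^2y\,\delta\ln R=-2c^2p\,\delta\tau-Cp\left(\tau-1/\rho\right)
\end{equation}
satisfies
\begin{equation}\label{J}
\dot J=-nJ+\tfrac12\chi\,(G-Cy^2),\qquad J(0)=0 .
\end{equation}
We introduce the combinations $X=H+J-Cy$ and $W=G-Cy^2+\lambda J$. Equations~(\ref{dots}), (\ref{GH}) and (\ref{J}) become
\begin{align}
\dot X&=-nX+\sigma^2\kappa,\nonumber\\
\dot W&=-\left(2A-\tfrac12\lambda\chi\right)W+\Lambda J+2AX+2Cy\Gamma,\label{coop}\\
\dot J&=-\left(n+\tfrac12\lambda\chi\right)J+\tfrac12\chi W,\nonumber
\end{align}
with $X(0)=H(0)\ge0$ and $W(0)=J(0)=0$. All off-diagonal coefficients and all sources in (\ref{coop}) are nonnegative. After removing the diagonal terms by integrating factors, Picard iteration shows that $X,W,J\ge0$. The source $2Cy\Gamma$ is strictly positive for $x>0$, by (\ref{Gam}). Hence $W>0$ and $J>0$, that is, $\delta R>0$ for $0<f<1$.

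\emph{Finite changes of the parameters.} Let $u_\infty$ be the value of $u$ at infinity, so that $V_*^2=q^4(1-u_\infty^2)$. Vary $u_h\in(0,1]$ at fixed $a$, $M$ and $q$. If $\delta u_\infty=0$, then $\kappa=H(0)=0$, and (\ref{C}) gives $C=0$. Then $G\equiv0$ by (\ref{GH}), so $\delta V\equiv0$ and $\delta u_h=0$. Thus $\partial u_\infty/\partial u_h$ never vanishes. It is positive, because $u_\infty\le1$ with equality at $u_h=1$. Also $u_\infty=0$ at $u_h=0$.

It follows that $(a,u_\infty,M/q)$ are again coordinates on the admissible solutions. They range over a relatively open set, and they are smooth where $u_\infty>0$. For $\eps=-1$ they cover all $0<a\le1$, $0\le u_\infty\le1$ and $M/q>0$.

Now start from an admissible solution and move at fixed $M$ along a straight segment in $(a,q^2,V_*)$, within $q>0$ and $0\le V_*\le q^2$. Suppose that $a$ does not decrease, and that $\eps q^2$ and $V_*$ do not increase. If the segment lies in the face $V_*=q^2$, the metrics are RN, with
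\begin{equation}
R(f)=\frac{M+\sqrt{M^2-\eps q^2(1-f)}}{1-f}.
\end{equation}
This expression and $c$ both increase strictly as $\eps q^2$ decreases. Otherwise $u_\infty>0$ in the interior of the segment, and (\ref{hyp}) holds there. So $c$ and $R(f)$ increase strictly for as long as the solution exists.

It remains to show, for $\eps=+1$, that the solution exists along the whole segment. The set of points at which it exists is relatively open. To see that it cannot end, label the solutions by $(a,u_h,M/c)$, which is possible since $p/c$ runs monotonically over $(1,\infty)$ on each trajectory. The ratio $M/c$ is bounded above, because $c$ increases. It is bounded away from $1$, because (\ref{c2}) and (\ref{sig}) give $q^2\le M^2-c^2+a^2(M-c)^2$. As we approach an end point, a subsequence of the labels converges, and its limit is a solution at that point.

Finally, a pointwise increase of $R(f)$ strictly increases the minimum (\ref{b}). We have proved the following.

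\medskip\noindent\textbf{Theorem 1.} \emph{Let a solution have mass $M>0$ and parameters $(a_1,P_1,Q_1)$. Let $(a_2,P_2,Q_2)$, with $q_2>0$, satisfy}
\begin{equation}
a_2\ge a_1,\qquad \eps q_2^2\le\eps q_1^2,\qquad |P_2Q_2|\le|P_1Q_1| ,
\end{equation}
\emph{and assume $a_2\le1$ if $\eps=-1$. Then there is exactly one solution with mass $M$ and these parameters. The two metrics coincide if $q$ and $|PQ|$ are unchanged and either $a_1=a_2$ or $|P_1|=|Q_1|$. In every other case}
\begin{equation}
c_2>c_1,\qquad R_2(f)>R_1(f)\ \ (0<f<1),\qquad b_2>b_1 .
\end{equation}

At fixed $a$, $M$ and $q$, lowering $|PQ|$ raises both $b$ and $c$. By (\ref{c2}), \emph{the shadow radius is then a strictly increasing function of $|\Sigma|$}. It determines $|\Sigma|$, and it determines $|P|$ and $|Q|$ up to their exchange. In the ordinary theory, Theorem 1 also shows that the shadow shrinks when either $|P|$ or $|Q|$ grows.

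Comparison with the explicit solutions gives bounds. For $z<M^2$, the RN metric $f=1-2M/R+z/R^2$ has shadow radius
\begin{equation}
b_{\rm RN}(z)=\sqrt{\frac{2r^3}{r-M}},\qquad r=\frac{3M+\sqrt{9M^2-8z}}{2}.
\end{equation}
The singly charged Gibbons-Maeda solution \cite{GM,GHS,GR} has
\begin{equation}
b_{\rm GM}^2=\min_{r>r_+}\frac{r^3}{r-r_+}\left(1-\frac{r_-}{r}\right)^{\frac{3a^2-1}{1+a^2}},
\end{equation}
with $r_+=M+\sqrt{M^2+\eps(a^2-1)q^2}$ and $r_-=\eps(1+a^2)q^2/r_+$. Every admissible solution satisfies
\begin{equation}\label{bounds}
b_{\rm RN}(\eps q^2)\le b\le b_{\rm GM},
\end{equation}
where the lower bound applies when $\eps q^2<M^2$. The lower bound is attained exactly for $|P|=|Q|$, and the upper bound exactly for $PQ=0$. In the ordinary theory we may also lower $q^2$ to $2|PQ|$, if $PQ\neq0$. This gives a bound that does not involve the coupling,
\begin{equation}\label{PQ}
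b\le b_{\rm RN}(2|PQ|),
\end{equation}
with equality exactly for $|P|=|Q|$.

We turn to the massless wormholes, with $\eps=-1$, $M=0$ and $u_h>0$. By (\ref{pos}) and (\ref{h3}), the integral in (\ref{w}) has the sign of $1-a$ for all $a\le\sqrt3$. Hence so does $R^2(1-f)-q^2$. We write (\ref{b}) as
\begin{equation}
b^2=\min_{0<f<1}\frac{R^2(1-f)}{f(1-f)} .
\end{equation}
For $a<1$, the inequality $f(1-f)\le1/4$ gives $b>2q$. For $a=1$ the minimum is $4q^2$. For $1<a\le\sqrt3$, evaluation at $f=1/2$ gives $b<2q$.

For $a<1$ we can say more. Here $[\ln(R^2/f)]''=2(2fV+\Delta)>0$, so the minimum in (\ref{b}) is unique and nondegenerate. Moreover $p$ crosses zero transversally on each trajectory. At fixed $q$, both $b$ and $\Sigma$ are therefore continuous as $M\to0$, and they are analytic in $u_h\in[0,1]$ at $M=0$. By Theorem 1 they are nondecreasing in $u_h$. Neither is constant: at $u_h=0$ we have $b=2q$ and $\Sigma=0$, while for $u_h>0$ we have $b>2q$ and, by (\ref{id2}), $\Sigma>0$. So both are strictly increasing.

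\medskip\noindent\textbf{Theorem 2.} \emph{Every massless solution with $\eps=-1$ and a nonconstant dilaton satisfies}
\begin{equation}
b>2q\quad(0<a<1),\qquad b=2q\quad(a=1),\qquad b<2q\quad(1<a\le\sqrt3).
\end{equation}
\emph{For $0<a<1$, the ratio $b/q$ is a strictly increasing function of $|\Sigma|/q$.}
\medskip

The middle case is the wormhole of \cite{Goulart,ABM}. For $a=1$, Eq.~(\ref{id1}) at $p=0$ forces $|P|=|Q|$, so $q^2=2|PQ|$. With $r^2=\Delta$, Eqs.~(\ref{w}) and (\ref{c2}) give
\begin{equation}
ds^2=-\frac{r^2}{r^2+q^2}\,dt^2+\frac{r^2+q^2}{r^2+q^2+\Sigma^2}\,dr^2+(r^2+q^2)\,d\Omega_2^2 ,
\end{equation}
and $b=\sqrt{8|PQ|}$. Formula (\ref{w}) explains why $\Sigma$ drops out: the mass term vanishes at $M=0$, and the integral vanishes at $a=1$.

The inequality $b<2q$ does not persist for all large $a$. Put $q=1$ and $\zeta=1/\rho$. On the massless RN background, the linearized dilaton equation is Legendre's equation in $\zeta$, with degree $\ell$ given by $\ell(\ell+1)=2a^2$. For $a=\sqrt6$ we have $\ell=3$, so $k=\eta(5\zeta^2-1)$ to first order in a small amplitude $\eta$. Equation~(\ref{w}) then gives $R^2(1-f)=1+\frac53\eta^2\zeta^2(1-\zeta^2)$ to second order. Hence $b^2=4+\frac53\eta^2+o(\eta^2)$, which exceeds $4$.

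\section{Conclusion}
\label{concl}

We have determined how the shadow of a static EMD dyon depends on its charges and on the dilaton coupling. In the ordinary theory the result holds for every coupling and every nonextremal dyon. Once $a$, $M$ and $q$ are known, the shadow radius fixes the magnitude of the dilaton charge. With the reversed Maxwell sign, the same is true for $0<a\le1$ and $M\ge0$, except at the single point $a=1$, $M=0$ studied in \cite{ABM}. As the coupling passes through this point, the dilaton changes from enlarging the massless shadow to reducing it.

The shadow radius is a single number, so it cannot fix $a$, $q$ and $\Sigma$ together. The bound (\ref{PQ}), however, needs only the mass. For example, $b_{\rm RN}(0.64M^2)<4.55M$. The $1\sigma$ lower limit $b\ge4.55M$ inferred for Sgr A$^*$ \cite{Vagnozzi} therefore gives $2|PQ|<0.64M^2$ for every dilaton coupling, provided that rotation is neglected.

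Our results do not cover rotating or extremal solutions. With the reversed Maxwell sign and $a>1$, we have treated only massless solutions, and we have obtained a general inequality only up to $a=\sqrt3$. These cases remain open.

\end{document}
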